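\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Gaussian work estimators bracket the free energy of driven anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\d{\,\mathrm{d}}
\def\f{\mathrm{f}}
\def\bk{\mathrm{b}}
\def\m{\mathrm{m}}
\def\Cov{\mathrm{Cov}}
\def\K{\mathcal{K}}
\begin{document}
\maketitle

\begin{abstract}
When the work is Gaussian, its mean and variance give the free energy
difference $\Delta F$, as Douarche \emph{et al.} verified on a harmonic torsion
pendulum. We prove that for stiffening or softening springs the same formulae
become upper and lower bounds on $\Delta F$. For an overdamped oscillator in an
even potential, such as a Duffing spring or a quartic double well, this holds
for every increasing non-negative torque, whatever its speed and amplitude, and
the bounds meet only if the potential is harmonic. For convex or concave force
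laws the bounds also hold with viscoelastic memory, with limited inertia and for
chains. The resulting interval is no wider than
$\beta|\sigma_\f^2-\sigma_\bk^2|/4$, where $\sigma_\f^2$ and $\sigma_\bk^2$ are
the forward and backward work variances. It requires neither rare trajectories
nor overlapping work distributions.
\end{abstract}

\section{Introduction}
Small systems can seldom be driven slowly enough for the work to equal the free
energy difference $\Delta F$ between two equilibrium states $A$ and $B$.
Fluctuation relations remove this obstacle in principle. Let a coordinate
$\theta$ of a system at inverse temperature $\beta$ be coupled to a torque (or
force) $M$ through the energy $-M\theta$. The forward process starts in
equilibrium at $M_A$ and raises $M(t)$ to $M_B$ in a time $\tau$. The backward
process starts in equilibrium at $M_B$ and follows $M(\tau-t)$. In both, the work is
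\begin{equation}
 W=-\int_0^\tau \dot M\,\theta \d t ,
\end{equation}
and its probability density functions (pdfs) obey the Jarzynski equality (JE)
\cite{jarzynski} and the Crooks relation (CR) \cite{crooks},
\begin{equation}
 \langle e^{-\beta W}\rangle_\f=e^{-\beta\Delta F},\qquad
 \mathrm{P}_\f(W)=e^{\beta(W-\Delta F)}\,\mathrm{P}_\bk(-W).
\end{equation}
These relations are hard to use when the mean dissipated works
\[
 D_\f=\langle W\rangle_\f-\Delta F,\qquad D_\bk=\langle W\rangle_\bk+\Delta F
\]
are large. The JE then needs exponentially many repetitions \cite{rare}, and
Bennett's method \cite{bennett} needs histograms that overlap. The difficulty
disappears for Gaussian pdfs, because the three estimators
\begin{equation}
 F_\m=\frac{\langle W\rangle_\f-\langle W\rangle_\bk}{2},\quad
 F_\f=\langle W\rangle_\f-\frac{\beta\sigma_\f^2}{2},\quad
 F_\bk=-\langle W\rangle_\bk+\frac{\beta\sigma_\bk^2}{2}
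 \label{estimators}
\end{equation}
are then all equal to $\Delta F$. Douarche, Ciliberto, Petrosyan and Rabbiosi
\cite{douarche} confirmed the Gaussian picture on a torsion pendulum over a range
of speeds and amplitudes, and proposed the analogue of $F_\m$ for the classical
work as a measurement method. Their conclusions were limited to Gaussian work and
a harmonic potential, and they left the nonlinear case open.

What is known about the estimators (\ref{estimators}) in that case is mostly
perturbative. Hummer combined them so as to cancel the third cumulant
\cite{hummer}. The work becomes Gaussian under slow driving \cite{speck}, and
Blaber and Sivak expressed the leading term of $D_\f-D_\bk$ in that limit through
an equilibrium three-time correlation \cite{blaber}. Saha and Bhattacharjee
studied the overdamped Duffing oscillator to first order in the nonlinearity and
numerically, and found that $F_\f\neq\Delta F$ \cite{saha} (see also \cite{mai}).
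At arbitrary speed, the standard rigorous interval is that of the second law,
$-\langle W\rangle_\bk\le\Delta F\le\langle W\rangle_\f$ \cite{reinhardt}. A
recent method reaches strong dissipation by inferring the entropy production from
resolved trajectories \cite{equinet}. It is exact when all degrees of freedom are
tracked, and it uses much more than the work values. We know of no earlier result
that fixes the sign of the errors of (\ref{estimators}) for anharmonic springs at
finite speed, or that bounds these errors by the difference of the variances.

In this letter we show that, for springs that stiffen as they are loaded,
\begin{equation}
 \frac{\beta\sigma_\bk^2}{2}\;\le\;D_\bk\;\le\;D_\f\;\le\;\frac{\beta\sigma_\f^2}{2}.
 \label{chain}
\end{equation}
In terms of measured quantities this reads
\begin{equation}
 \max(F_\f,F_\bk)\;\le\;\Delta F\;\le\;F_\m .
 \label{bracket}
\end{equation}
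For springs that soften, all inequalities are reversed and the maximum becomes a
minimum. The precise hypotheses are given in the next section.

Three consequences deserve mention before the models are introduced. First, the
width of (\ref{bracket}) is at most
\begin{equation}
 F_\m-\frac{F_\f+F_\bk}{2}=\frac{\beta}{4}\,(\sigma_\f^2-\sigma_\bk^2),
 \label{width}
\end{equation}
and the interval lies within one half of the second-law interval. Its endpoints
are estimated from $N$ repetitions with errors of order $N^{-1/2}$, whose
prefactors involve only second and fourth moments of $W$. Second, forward data
alone give a two-sided bound, $F_\f\le\Delta F\le\langle W\rangle_\f$. Third, the
result applies to the classical work
$W^{\mathrm{cl}}=-\int M\dot\theta\d t=-[M\theta]-W$ and to the intrinsic free
energy $\Delta F_0=\Delta F+[M\langle\theta\rangle]_A^B$ used in \cite{douarche}.
If each ramp is followed by a plateau on which $\langle\theta\rangle$ relaxes, then
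\[
 \frac{\langle W^{\mathrm{cl}}\rangle_\bk-\langle W^{\mathrm{cl}}\rangle_\f}{2}
 -\Delta F_0=F_\m-\Delta F .
\]
The method of \cite{douarche} therefore overestimates $\Delta F_0$ for a
stiffening spring, and by no more than (\ref{width}).

\section{Theoretical setup}
We measure energies in units of $k_BT$, so that $\beta=1$. The protocol $M(t)$ is
continuous, piecewise $C^1$ and non-decreasing, with $M_B>M_A$. The oscillator obeys
\begin{equation}
\begin{split}
 I\ddot\theta+\gamma\dot\theta+\sum_j k_j(\theta-y_j)+V'(\theta)&=M+\sqrt{2\gamma}\,\xi ,\\
 \gamma_j\dot y_j&=k_j(\theta-y_j)+\sqrt{2\gamma_j}\,\xi_j ,
\end{split}
\label{model}
\end{equation}
where $I\ge0$, $\gamma,\gamma_j,k_j>0$, and the $\xi$ are independent standard
white noises. The finitely many Maxwell elements $y_j$ add the terms
$k_je^{-k_jt/\gamma_j}$ to the friction kernel. Thus Eq.\,(\ref{model}) is a
viscoelastic pendulum of the kind modelled in \cite{douarche}, with a nonlinear
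restoring torque. Pulling this oscillator through a spring of stiffness $k$
anchored at $\lambda(t)$ is included. One sets $M=k\lambda$ and adds $k\theta^2/2$
to $V$, which shifts $W$ and $\Delta F$ by the same constant.

We also consider a chain of $n$ beads with $x_0=0$, extensions
$\ell_i=x_i-x_{i-1}$ and $\theta=x_n$,
\begin{equation}
 \gamma_i\dot x_i=V_{i+1}'(\ell_{i+1})-V_i'(\ell_i)+\sqrt{2\gamma_i}\,\xi_i ,
 \label{beads}
\end{equation}
where $V_{n+1}'$ stands for $M$.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|c|p{3.5cm}|p{2.7cm}|p{3.9cm}|}
\hline
 & system & springs & further conditions\\
\hline\hline
a) & Eq.\,(\ref{model}), $I=0$, no $y_j$ & $V$ even, $V''$ monotone in $|\theta|$ & $M_A\ge0$\\
\hline
b) & Eq.\,(\ref{model}) & $V''$ monotone in $\theta$ & $4I(\sup V''+\sum_jk_j)\le\gamma^2$\\
\hline
c) & Eq.\,(\ref{beads}) & all $V_i''$ monotone in the same sense & none\\
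\hline
d) & Eq.\,(\ref{model}), no $y_j$, $Q=\sqrt{IC}/\gamma\ge1$ for a reference stiffness $C$ & $V''$ monotone in $\theta$ & linear ramp, $\tau\ge(2I/\gamma)\ln 2Q$, $|V''/C-1|\le1/(20Q^2)$\\
\hline
\end{tabular}
\caption{The four cases. A spring is stiffening if its stiffness is
non-decreasing in the indicated variable, and softening if it is non-increasing.
Cases a)--c) place no limit on the speed, the amplitude or the strength of the
nonlinearity.}
\label{cases}
\end{center}
\end{table}

The four cases treated are listed in Table \ref{cases}. In case a), $V$ is $C^2$
and the limit of $V''$ at infinity is positive or infinite. Convexity is not
required, so $V=C\theta^2/2+b\theta^4/4$ with $b>0$ is allowed for either sign of
$C$. In cases b)--d), the potentials are $C^3$ and their stiffnesses lie between
two positive constants. In every case $\theta(t)$ has Gaussian tails, uniformly
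on $[0,\tau]$. Hence $W$ has exponential moments of all orders, which justifies
the differentiations of averages made below.

We use two published results. The first is the path form of the CR
\cite{crooks,chetrite}. Reweight the forward paths on $[0,r]$ by $e^{-W_r}$,
where $W_r$ is the work done up to time $r$, and normalize. The resulting law is
the time reverse of the process that starts in equilibrium at $M(r)$ and follows
$M(r-t)$. The second is a theorem of Chen \cite{chen}. If $Y$ is a convex function
of a finite-dimensional standard Gaussian vector, and
$\langle e^{uY}\rangle<\infty$ for all $u>0$, then
$u^{-1}\ln\langle e^{uY}\rangle$, extended by $\langle Y\rangle$ at $u=0$, is
convex on $\mathbb R$.

For an instantaneous switch, case a) reduces to concavity of the equilibrium
response $\langle\theta\rangle$ in $M\ge0$, for stiffening springs. This is the
Griffiths--Hurst--Sherman (GHS) inequality \cite{ghs}, proved for such potentials
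by Ellis, Monroe and Newman \cite{emn}. Our proof extends it to driven
trajectories. It borrows the duplicated variables of equilibrium correlation
inequalities \cite{lebowitz} and the reflection coupling of diffusions
\cite{lindvall}.

\section{Theoretical results}
\noindent\textbf{Theorem.} \emph{In each case of Table \ref{cases},
Eq.\,(\ref{chain}) holds for stiffening springs, and holds with all inequalities
reversed for softening springs. In case a) all three inequalities are strict,
unless $V$ is harmonic.}

\medskip
We first prove case a), in four steps. We choose the time unit so that
$\gamma=1$, and write $\epsilon=+1$ for a stiffening spring and $\epsilon=-1$ for
a softening one. A tilde denotes a variable minus its mean.

\paragraph{Exact errors of the estimators.}
For $0\le r\le\tau$ let $\langle\cdot\rangle_r$ denote the average over complete
forward paths with the normalized weight $e^{-W_r}$. By the path form of the CR
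and the Markov property, this ensemble has a simple description. The position
$\theta_r$ has the equilibrium law $\pi_h\propto e^{h\theta-V(\theta)}$ with
$h=M(r)$. Given $\theta_r$, the future $\theta_{r+u}$ and the past $\theta_{r-u}$
are independent, and they solve the Langevin equation with torques $M(r+u)$ and
$M(r-u)$. The value $r=0$ gives the forward process, and $r=\tau$ gives the
backward process read in reverse. Put
\[
 \Gamma_r(s,t)=\langle\tilde\theta_s\tilde\theta_t\rangle_r,\qquad
 \kappa_r(s,t)=\langle\tilde\theta_r\tilde\theta_s\tilde\theta_t\rangle_r .
\]
Differentiating the weight gives
\begin{equation}
 \partial_r\langle\theta_t\rangle_r=\dot M(r)\,\Gamma_r(r,t),\qquad
 \partial_r\Gamma_r(s,t)=\dot M(r)\,\kappa_r(s,t).
 \label{flow}
\end{equation}
Since $\langle\theta_t\rangle_t$ is the equilibrium mean at torque $M(t)$, we have
$\Delta F=-\int\langle\theta_t\rangle_t\d M(t)$. Therefore
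\[
 D_\f=\int[\langle\theta_t\rangle_t-\langle\theta_t\rangle_0]\d M(t),\qquad
 D_\bk=\int[\langle\theta_s\rangle_\tau-\langle\theta_s\rangle_s]\d M(s).
\]
Write $\iint$ for the integral over $s<t$ with measure $\d M(s)\d M(t)$. The first
identity in (\ref{flow}) and the definition of the variances give
\begin{equation}
 \frac{\sigma_\f^2}{2}=\iint\Gamma_0,\quad
 D_\f=\iint\Gamma_s,\quad
 D_\bk=\iint\Gamma_t,\quad
 \frac{\sigma_\bk^2}{2}=\iint\Gamma_\tau ,
 \label{four}
\end{equation}
where each $\Gamma$ is evaluated at $(s,t)$. The second identity in (\ref{flow})
then gives
\begin{equation}
\begin{split}
 \frac{\sigma_\f^2}{2}-D_\f&=-\int_{r<s<t}\kappa_r(s,t),\qquad
 D_\f-D_\bk=-\int_{s<r<t}\kappa_r(s,t),\\
 D_\bk-\frac{\sigma_\bk^2}{2}&=-\int_{s<t<r}\kappa_r(s,t),
\end{split}
\label{gaps}
\end{equation}
with measure $\d M(r)\d M(s)\d M(t)$. Case a) thus follows from a dynamical GHS
inequality,
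\begin{equation}
 \epsilon\,\kappa_r(s,t)\le0\qquad\text{for all }r,s,t\in[0,\tau],
 \label{dynghs}
\end{equation}
provided that this inequality is strict when $M(r)>0$ and $V$ is not harmonic.

\paragraph{A class of functions preserved by the dynamics.}
Call a function $\psi$ \emph{peaked} if $\psi(x)\le\psi(y)$ whenever $x\ge|y|$.
Equivalently, $\psi$ is non-increasing on $[0,\infty)$ and $\psi(x)\le\psi(-x)$
there. Let $\K$ be the set of non-negative measurable functions $\varphi$ such
that $\epsilon\varphi$ is peaked. This set is closed under sums, integrals over a
parameter, and products.

Consider $\mathrm{d}\theta=[m(u)-V'(\theta)]\d u+\sqrt2\d B$ with any bounded
torque history $m(u)\ge0$, and two starting points $x\ge|y|$. Drive $\theta^x$
with $B$. Drive $\theta^y$ with $-B$ until the two solutions meet, and let them
coincide afterwards. Each process has the correct law. Before they meet,
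$\theta^x>\theta^y$, and the noise cancels in $Z=\theta^x+\theta^y$. Since $V'$ is odd,
\[
 \dot Z=2m-[V'(\theta^x)-V'(-\theta^y)]=2m-k(u)Z,
\]
where $k(u)$ is the mean of $V''$ between $-\theta^y$ and $\theta^x$. As
$Z(0)\ge0$ and $m\ge0$, the sum $Z$ stays non-negative. Hence at every time
\begin{equation}
 \theta^x=\theta^y\qquad\text{or}\qquad\theta^x\ge|\theta^y| .
 \label{order}
\end{equation}
Two facts follow. First, if $\varphi\in\K$ is bounded, then
$x\mapsto\langle\varphi(\theta_u)\,|\,\theta_0=x\rangle$ belongs to $\K$. Second,
Eq.\,(\ref{order}) gives $\epsilon V''(\theta^x)\ge\epsilon V''(\theta^y)$ along
the whole path. Therefore the response to the initial position,
\begin{equation}
 J_{u,t}(x)=\partial_x\langle\theta_t\,|\,\theta_u=x\rangle
 =\Bigl\langle e^{-\int_u^tV''(\theta_w)\d w}\,\Big|\,\theta_u=x\Bigr\rangle ,
 \label{J}
\end{equation}
belongs to $\K$. It is also strictly positive, and it is bounded because $V''$ is
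bounded below.

The derivative of $\theta_t$ with respect to the noise at time $u$ is
$\sqrt2\,e^{-\int_u^tV''}$, which is bounded. For a fixed starting point, the
Clark--Ocone formula \cite{nualart} therefore gives
$\tilde\theta_t=\sqrt2\int_0^tJ_{u,t}(\theta_u)\d B_u$. So for $0\le s\le t$,
\begin{equation}
 \Cov(\theta_s,\theta_t\,|\,\theta_0=x)
 =2\int_0^s\bigl\langle J_{u,s}(\theta_u)J_{u,t}(\theta_u)\,\big|\,\theta_0=x\bigr\rangle\d u .
 \label{condcov}
\end{equation}
By the two facts above, this function of $x$ belongs to $\K$ as well.

\paragraph{A static inequality.}
Let $S$ have a density equal to $e^{kS}$ times a positive even function, with
$k\ge0$, and let $\psi$ be peaked. Whenever the averages exist,
\begin{equation}
 \Cov\bigl(S,\psi(S)\bigr)\le0 .
 \label{static}
\end{equation}
To see this, write $\psi(S)=\psi(|S|)+\eta(S)$. The function $\eta$ is
non-negative and vanishes for $S\ge0$. Since $\langle S\rangle\ge0$, we get
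$\Cov(S,\eta)=\langle(S-\langle S\rangle)\eta\rangle\le0$. Next, the mean of $S$
given $|S|$ is $|S|\tanh(k|S|)$, so
\[
 \Cov\bigl(S,\psi(|S|)\bigr)=\Cov\bigl(|S|\tanh(k|S|),\psi(|S|)\bigr).
\]
This is the covariance of a non-decreasing and a non-increasing function of
$|S|$, so it is non-positive. It is strictly negative if $k>0$ and $\psi$ is not
constant on $(0,\infty)$.

\paragraph{Proof of the dynamical GHS inequality.}
Work in the ensemble $r$ and condition on $x=\theta_r$, whose law is $\pi_h$ with
$h\ge0$. Let $g_s(x)$ and $g_t(x)$ be the conditional means of $\theta_s$ and
$\theta_t$, and let $v(x)$ be their conditional covariance. Then
\begin{equation}
 \kappa_r(s,t)=\Cov\bigl(x,v(x)\bigr)+\langle\tilde x\,\tilde g_s\,\tilde g_t\rangle .
 \label{split}
\end{equation}
Both the future and the past are driven by non-negative torques. By
Eq.\,(\ref{J}), $g_s'$ and $g_t'$ are therefore strictly positive members of $\K$.
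If $s$ and $t$ lie on opposite sides of $r$, then $v=0$. Otherwise $v\in\K$ by
Eq.\,(\ref{condcov}), with time measured away from $r$. In both situations
Eq.\,(\ref{static}) gives $\epsilon\,\Cov(x,v)\le0$.

For the last term of (\ref{split}), take an independent copy $y$ of $x$, and put
$S=(x+y)/2$ and $R=|x-y|/2$. Expanding the product
$\frac12(x+y)[g_s(x)-g_s(y)][g_t(x)-g_t(y)]$ in centred variables shows that
\[
 \langle\tilde x\,\tilde g_s\,\tilde g_t\rangle=\Cov\bigl(S,\Pi(S,R)\bigr),\qquad
 \Pi(S,R)=\int_{S-R}^{S+R}g_s'\;\int_{S-R}^{S+R}g_t' .
\]
The function $\Pi$ is strictly increasing in $R$. For fixed $R$ it belongs to $\K$
as a function of $S$, because each factor does. Indeed, for $J\in\K$ and $S\ge0$,
\[
 \epsilon[J(S+R)-J(S-R)]\le0,\qquad
 \epsilon\int_{S-R}^{S+R}[J(z)-J(-z)]\d z\le0 .
\]
The first inequality uses $S+R\ge|S-R|$. In the second, the integrand is odd, and
$\epsilon$ times it is non-positive for $z>0$.

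The joint density of $(S,R)$ is proportional to $\exp[2hS-V(S+R)-V(S-R)]$. The
potential terms are even in $S$. So $S$ has a density of the kind required in
(\ref{static}), with $k=2h$, and the conditional law $\rho_{|S|}$ of $R$ depends on
$|S|$ only. The mixed derivative of the exponent is $V''(S-R)-V''(S+R)$, which for
$S,R\ge0$ is zero or has the sign of $-\epsilon$. By this monotone likelihood
ratio, $R$ decreases stochastically with $|S|$ if $\epsilon=+1$, and increases if
$\epsilon=-1$. Define $\psi(S)=\epsilon\int\Pi(S,R)\rho_{|S|}(\mathrm{d}R)$. For
$S\ge|S'|$ we obtain
\begin{equation}
 \psi(S)\le\epsilon\int\Pi(S',R)\,\rho_S(\mathrm{d}R)\le\psi(S').
 \label{peak}
\end{equation}
Thus $\psi$ is peaked, and Eq.\,(\ref{static}) yields
$\epsilon\langle\tilde x\tilde g_s\tilde g_t\rangle=\Cov(S,\psi(S))\le0$. This proves
(\ref{dynghs}).

Suppose now that $V$ is not harmonic. Then $\rho_S\neq\rho_{S'}$ for some
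$S>S'>0$. Otherwise we would have $V''(S+R)=V''(S-R)$ for all $S,R>0$, and $V''$
would be constant. For this pair the second inequality in (\ref{peak}) is strict,
since $\Pi$ is strictly increasing in $R$. So $\psi$ is not constant on
$(0,\infty)$, and (\ref{dynghs}) is strict whenever $h>0$. As $M(r)>0$ almost
everywhere with respect to $\d M(r)$, none of the integrals in (\ref{gaps})
vanishes. This completes case a).

In particular, $\sigma_\f=\sigma_\bk$ for a single protocol forces $V$ to be
harmonic. By the CR, a Gaussian forward pdf implies $\sigma_\f=\sigma_\bk$. Within
case a), the two restrictions of \cite{douarche}, Gaussian work and a harmonic
potential, are therefore equivalent.

\paragraph{Memory, chains and inertia.}
We turn to cases b)--d) with stiffening springs. For softening springs, exchange
``concave'' and ``convex'' throughout. Let $X=\int\theta\,|\dot M|\d t$, so that
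$W=-X$ in the forward process and $W=X$ in the backward one. We show below that
both functions
\[
 \Lambda_\f(u)=u^{-1}\ln\langle e^{uX}\rangle_\f,\qquad
 \Lambda_\bk(u)=u^{-1}\ln\langle e^{uX}\rangle_\bk
\]
are concave. The JE and the CR give
\begin{gather*}
 \Lambda_\f'(0)=\frac{\sigma_\f^2}{2},\qquad
 \Lambda_\f(1)-\Lambda_\f(0)=D_\f,\qquad \Lambda_\f'(1)=D_\bk,\\
 \Lambda_\bk(0)-\Lambda_\bk(-1)=D_\bk,\qquad \Lambda_\bk'(0)=\frac{\sigma_\bk^2}{2}.
\end{gather*}
Comparing chords with tangents then yields Eq.\,(\ref{chain}).

To apply Chen's theorem to $-X$, we make two approximations. First, we prepare the
initial positions by running the $I=0$ version of the model from the origin during
$[-T,0]$, at the initial torque. If $I>0$, we draw an independent Maxwellian
velocity at $t=0$. The energy is uniformly convex, so overdamped solutions driven
by the same noise approach each other exponentially. The error in $X$ is thus at
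most $e^{-cT}$, with $c>0$, times a variable with Gaussian tails uniform in $T$.
Second, we replace the Brownian paths by piecewise linear interpolations. The
forces are Lipschitz, so $X$ is Lipschitz in these paths for the supremum norm.
Under both approximations $\langle e^{uX}\rangle$ converges for every $u$, and
concavity of $\Lambda$ passes to the limit. It remains to show that $X$ is concave
in the finitely many Gaussian variables that are left.

Vary these variables along a straight line. They enter the equations linearly, so
the second derivative of the trajectory solves the linearized equations with zero
initial data. It is driven by a force $-V_i'''(\ell_i)(\delta\ell_i)^2$ conjugate
to the extension $\ell_i$ of each nonlinear spring, where $\delta\ell_i$ is the
first derivative. In cases b) and d) the only such extension is $\theta$. Hence
\begin{equation}
 \delta^2X=-\sum_i\int_{-T}^\tau q_i(u)\,V_i'''(\ell_i(u))\,\delta\ell_i(u)^2\d u ,
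\end{equation}
where $q_i(u)$ is the linear response of $X$ to a unit impulse conjugate to
$\ell_i$ at time $u$. As $V_i'''\ge0$, it suffices to prove $q_i\ge0$. We use the
fact that a linear differential system with non-negative off-diagonal coefficients
preserves non-negative vectors. Below, $K$ denotes the stiffness along the
unperturbed trajectory, and the other variables are perturbations.

In case b) with $I=0$, the linearized system for $(\theta,y_j)$ has this sign
pattern. For $I>0$ put $z=\theta+2I\dot\theta/\gamma$. Then
$\dot\theta=\gamma(z-\theta)/2I$ and
\[
 \dot z=-\frac{\gamma}{2I}\,z
 +\frac{\gamma^2-4I(K+\sum_jk_j)}{2I\gamma}\,\theta+\frac2\gamma\sum_jk_jy_j ,
\]
so the system for $(\theta,z,y_j)$ has the same pattern under the condition of
Table \ref{cases}. An impulse at $u>0$ makes $z$ positive. An impulse at $u<0$
leaves $z=\theta\ge0$ and $y_j\ge0$ at $t=0$. Hence $q\ge0$.

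In case c) the linearized equations read $\dot\ell=-\mathsf AK\ell$. Here $K$ is
diagonal and positive, and $\mathsf A$ is the symmetric tridiagonal mobility matrix
of the extensions. It satisfies $\mathsf A_{i,i+1}=-1/\gamma_i$ and
$\mathsf A\mathbf1=e_n/\gamma_n$, where $\mathbf1=(1,\dots,1)$. An impulse conjugate
to $\ell_i$ changes $\ell$ by $\mathsf Ae_i$, and $\theta=\mathbf1\cdot\ell$. Let
$w_i(u)$ be the resulting change of $\theta(t)$. The adjoint equation and the
symmetry of $\mathsf A$ give
\[
 -\partial_uw=-\mathsf AK(u)\,w,\qquad w(t)=\mathsf A\mathbf1\ge0 .
\]
The off-diagonal entries of $-\mathsf AK$ are non-negative. So $w(u)\ge0$ for all
$u\le t$, and $q_i\ge0$.

In case d) the impulse response oscillates, but its integral over the ramp does
not change sign. Choose the time unit $\sqrt{I/C}$, measure $K$ in units of $C$,
and put $a=1/Q\le1$ and $s=\tau-u$. Up to a positive factor, $q(u)=p(s)$ for
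$0\le u\le\tau$, where $p$ solves the adjoint equation
\[
 \ddot p+a\dot p+Kp=1,\qquad p(0)=\dot p(0)=0,\qquad |K-1|\le a^2/20 .
\]
An impulse at $u<0$ increases $\theta(0)$, and the response of $X$ to $\theta(0)$
is a positive multiple of $ap(\tau)+\dot p(\tau)$. We must show that this quantity
and $p$ are non-negative. Put $\zeta=p-1$, $E=(\zeta^2+a\zeta\dot\zeta+\dot\zeta^2)^{1/2}$
and $b=(1-a^2/4)^{-1/2}\le2/\sqrt3$. Then $|\zeta|$ and $|a\zeta+\dot\zeta|$ are
at most $bE$, and differentiation gives
\[
 \dot E\le-\frac a2E+\frac{a^2}{20}(1+bE),\qquad E(0)=1 .
\]
It follows that $E\le1$, and then that $E\le e^{-as/2}+0.22\,a\,(1-e^{-as/2})$. For
$s\ge3$ this gives $E\le1-0.6\,a\le1/b$, so $p\ge0$. For $s\le3$ we have $p\ge0$ by
Sturm's comparison theorem, which makes the Green function positive at lags below
$\pi/\sqrt{1.05}>3$. Finally, the condition on $\tau$ means $e^{-a\tau/2}\le a/2$.
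Thus $ap(\tau)+\dot p(\tau)\ge a-0.72\,ab>0$. The theorem is proved.

\paragraph{Slow ramps.}
Take case a) with $0<C_-\le V''\le C_+$ and $|V'''|\le L$, and a linear ramp
between fixed endpoints. Equation (\ref{J}) gives $J_{u,t}\le e^{-C_-(t-u)}$ and
$|J_{u,t}'|\le(L/C_-)e^{-C_-(t-u)}$. Let $\Delta t$ be the largest separation among
$r,s,t$. Then $\sup g_s'\,\sup g_t'\le e^{-C_-\Delta t}$, and Eq.\,(\ref{condcov})
gives $|v'|\le(4L/C_-^2)e^{-C_-\Delta t}$. By Eq.\,(\ref{split}), $|\kappa_r(s,t)|$
is at most a constant times $e^{-C_-\Delta t}$. Each integral in (\ref{gaps}) is
therefore $O(\tau^{-2})$. On the other hand, $J_{s,t}\ge e^{-C_+(t-s)}$ gives
$\Gamma_s(s,t)\ge\Gamma_s(s,s)e^{-C_+(t-s)}$. By Eq.\,(\ref{four}), $D_\f$ is then
at least a positive constant times $\tau^{-1}$ for large $\tau$. So the interval
(\ref{bracket}) is narrower than the second-law interval by a factor of order
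$\tau$ or more, in agreement with the expansion of \cite{blaber}.

\paragraph{Sharpness.}
Neither end of (\ref{bracket}) can be moved inwards by a fixed fraction of its
width. Let $\chi$ be continuous, positive and non-increasing on $[0,1]$. Let $U'$
be the inverse of $\mu\mapsto\int_0^\mu\chi$, continued with constant slope and as
an odd function. Then $V(\theta)=nU(\theta/\sqrt n)$ is a stiffening potential of
case a). Take $M_A=0$ and $M_B=\sqrt n$. Let first $\tau\to0$ and then $n\to\infty$.
By Laplace's method, the equilibrium variance of $\theta$ at torque $\mu\sqrt n$
tends to $\chi(\mu)$. The four quantities in (\ref{four}), divided by $n$, then
tend to
\[
 \frac{\chi(0)}2,\qquad\int_0^1(1-\mu)\chi\d\mu,\qquad
 \int_0^1\mu\chi\d\mu,\qquad\frac{\chi(1)}2 .
\]
In terms of the positive measure $\nu=-\mathrm{d}\chi$,
\begin{gather*}
 \frac{\Delta F-F_\f}{n}\to\frac12\int(1-\mu)^2\d\nu,\qquad
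 \frac{\Delta F-F_\bk}{n}\to\frac12\int\mu^2\d\nu,\\
 \frac{F_\m-\Delta F}{n}\to\frac12\int\mu(1-\mu)\d\nu .
\end{gather*}
If $\nu$ is supported in $[0,\delta]$, the distance from $\Delta F$ to the lower
end is at most $\delta/(1-\delta)$ times its distance to the upper end. If $\nu$
gives mass $1/2$ to each of $[0,\delta]$ and $[1-\delta,1]$, the last limit is at
most $\delta/2$ and the other two are at least $(1-\delta)^2/4$. Letting
$\delta\to0$ proves the claim.

\section{Conclusion}
The formulae that give $\Delta F$ exactly for a harmonic pendulum enclose it for
the anharmonic systems of Table \ref{cases}. The only information needed about the
spring is the sense in which its stiffness varies. The difference of the two work
variances, which is measured in the same experiment, then bounds the systematic
error. The interval does not shrink as more data are taken, so Bennett's estimator
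remains preferable when the histograms overlap well. The bounds are most useful
when they do not.

The result has definite limits. For an even potential, the reflection
$\theta\to-\theta$ shows that the inequalities are reversed at negative torques, so
a ramp through zero has to be split there, with equilibration in between. We have
not extended case a) to memory or inertia. For a ringing oscillator such as that of
\cite{douarche}, case d) covers only a very weak anharmonicity, and the strongly
nonlinear ringing regime remains open. No experiment or simulation is reported
here. A colloid in an anharmonic trap, or an overdamped pendulum with a magnetically
shaped potential, would allow a direct test of the three inequalities in
Eq.\,(\ref{chain}).

\end{document}
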